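\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\newcommand{\bW}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ren}{Ren}
\DeclareMathOperator{\Lip}{Lip}

\title[Sharp equivalence of vortex and dislocation energies]
{Sharp variational equivalence of Ginzburg-Landau, XY and screw dislocation energies for any number of vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

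\begin{document}

\begin{abstract}
We compare the planar Ginzburg-Landau, $XY$ and screw dislocation energies without any assumption on the energy regime or on the number and position of the singularities. After the microscopic length $\e$ is multiplied by a suitable constant, the Lipschitz envelopes of slope $1/\ell$ of the three energies, as functions of the vorticity, coincide up to a relative error $O\big(\e/(\ell\log(\ell/\e))\big)$. Only one constant has this property, and the rate is optimal between the continuum model and each lattice model. It follows that the variational equivalence of Alicandro, Cicalese and Ponsiglione holds to all orders in $1/|\log\e|$, and that at leading order it holds for $o(1/\e)$ vortices and fails for $1/\e$ vortices.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Vortices in superconductors, vortices in planar spin systems and screw dislocations in crystals have a common origin: a phase winds around a point, and this costs an energy which is logarithmic in a microscopic length $\e$. On a domain $\Om\subset\R^2$ the three phenomena are described by
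\begin{gather*}
GL_\e(w)=\int_\Om\frac12|\nabla w|^2+\frac1{\e^2}W(|w|),\qquad
XY_\e(v)=\frac12\sum_{(k,l)}|v(k)-v(l)|^2,\\
SD_\e(u)=\frac12\sum_{(k,l)}\dist^2(u(k)-u(l),\Z).
\end{gather*}
Here $w$ is complex valued, $v$ is a unit vector, $u$ is real, and the sums run over nearest neighbors in $\e\Z^2\cap\Om$.

The leading order $\Gamma$-limits were found in \cite{JS,JS2} for $GL_\e$, in \cite{AC} for $XY_\e$ and in \cite{Po} for $SD_\e$. Alicandro, Cicalese and Ponsiglione \cite{ACP} then compared the models directly. They proved that on a star-shaped domain $GL_\e$, $XY_\e$ and $4\pi^2SD_\e$ are \emph{variationally equivalent} in the regimes $|\log\e|^h$, $h\ge1$. That is, a configuration of one model with energy $O(|\log\e|^h)$ can be replaced by a configuration of another one with almost the same vorticity, at a cost $o(|\log\e|^h)$. They asked whether the lower order terms are equivalent as well.

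For a bounded number $N$ of vortices the next term is now known. Each energy expands as $\pi N|\log\e|+\bW+N\gamma+o(1)$, where the renormalized energy $\bW$ is common to the three models and the core energy $\gamma$ depends on the model \cite{BBH,AP,ADGP}. For the Ginzburg-Landau energy alone there are quantitative expansions with a growing number of vortices, near prescribed well separated points \cite{JSp,KS,CJ}, and a next order theory in an applied field \cite{SS12}. On the lattice, the structure of an isolated defect is studied in \cite{HO,EOS,GPS}. We are not aware of a comparison of the three models beyond leading order for unbounded $N$, nor of one with a rate for bounded $N$.

We prove such a comparison for all configurations on any bounded Lipschitz domain. Let $\mA$ and $\mB$ be two of the models, let $\mu_u$ denote the vorticity and $\|\cdot\|$ the flat norm, and set $\kappa=e^{(\gamma_\mB-\gamma_\mA)/\pi}$. If $C\e\le\ell\le1$, then for every configuration $u$ of $\mA$ there is a configuration $v$ of $\mB$ with
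\begin{equation}\label{main}
E^\mB_{\kappa\e}(v)+\frac1\ell\|\mu_v-\mu_u\|\le\Big(1+\frac{C\e}{\ell\log(\ell/\e)}\Big)E^\mA_\e(u)
\end{equation}
(Theorem \ref{thm:main}). Equivalently, the largest $1/\ell$-Lipschitz functions of the vorticity lying below the two energies agree up to this factor. In the regimes of \cite{ACP}, the choice $\ell=\sqrt\e$ makes both the excess of energy and the change of vorticity $O(\sqrt\e\,|\log\e|^h)$. So the equivalence holds to every order in $1/|\log\e|$.

The estimate is sharp in three respects (Section \ref{sec:cons}). With any other constant in place of $\kappa$, the relative error is at least of order $1/\log(\ell/\e)$. Between $GL_\e$ and a lattice model the rate in \eqref{main} cannot be improved. Finally, \eqref{main} gives equivalence in the sense of \cite{ACP} for $o(1/\e)$ vortices, and this equivalence fails for $1/\e$ vortices.

The proof in \cite{ACP} samples a configuration on a coarser lattice, which loses the core energy. We first replace $u$ by a minimizer of the energy plus $1/\ell$ times the flat distance from $\mu_u$, in the spirit of \cite{Ek,CL}. Such a minimizer has only unit vortices, far from each other and from the boundary, whatever their number. We then exchange their cores for optimal cores of the other model. Several tools are borrowed: the averaged projection of \cite{HKL}, the growth argument for local minimizers of \cite{San}, the vortex balls of \cite{J,S}, the splitting around the canonical harmonic map of \cite{BBH,JSp}, and an $L^4$ estimate of \cite{JK}. A bound of order $\log^2r$ for lattice harmonic maps, analogous to the first half of Lemma \ref{lem:growth}, appears in \cite{GM}.

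Sections \ref{sec:models} and \ref{sec:sing} introduce the models, the vorticity and the core energy. Section \ref{sec:stable} describes the penalized minimizers. The equivalence is proved in Section \ref{sec:equiv}, and its consequences and optimality in Section \ref{sec:cons}. Section \ref{sec:end} lists what remains open.

\section{The three models}\label{sec:models}

Throughout, $\Om\subset\R^2\simeq\mathbb C$ is a bounded connected open set with Lipschitz boundary, and $\Om_t=\{x\in\Om:\dist(x,\partial\Om)>t\}$. We write $\theta=\arg x$, $\xi_0=\nabla\theta$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{The Ginzburg-Landau model}
A configuration is a map $w\in H^1(\Om;\mathbb C)$, and its energy is $E_\e(w)=GL_\e(w)$. The potential $W$ is continuous, with $W(t)\ge c(1-t)^2$ for $t\ge0$ and $W(t)\le C(1-t)^2$ for $0\le t\le1$. This includes $(1-t)^2$ and $(1-t^2)^2$.

\subsection{The lattice models}
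A \emph{bond} is a pair $b=(k,l)$ of points of $\e\Z^2\cap\Om$ with $l-k\in\{\e e_1,\e e_2\}$. A configuration is a map $v:\e\Z^2\cap\Om\to S^1$ together with angles $\beta_b\in[-\pi,\pi]$ such that $v(l)=e^{i\beta_b}v(k)$. The angles are determined by $v$, except for a sign when $|\beta_b|=\pi$. The configurations produced by Theorem \ref{thm:main} work with any convention for this sign. The energy is
\[
E_\e(v)=\sum_bf(\beta_b),\qquad f(t)=1-\cos t\quad\text{or}\quad f(t)=\tfrac12\dist^2(t,2\pi\Z).
\]
The first choice is $XY_\e(v)$. The second is $4\pi^2SD_\e(u)$ for $v=e^{2\pi iu}$. In both cases $f$ is Lipschitz and, for $|t|\le\pi$ and $\tau\in\R$,
\begin{gather}
f(t)\ge\max\{t^2/8,\ t^2/2-t^4\},\qquad f(\tau)\le\tau^2/2,\label{f1}\\
f(t-\tau)\le f(t)-t\tau+\tau^2/2+|t|^3|\tau|.\label{f2}
\end{gather}

\section{Vorticity and core energy}\label{sec:sing}

\subsection{The vorticity}
For the Ginzburg-Landau model,
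\[
\mu_w=\tfrac1\pi\det\nabla w=\tfrac1{2\pi}\curl(w\times\nabla w).
\]
For the lattice models, $\mu_v$ has an atom at the center of each closed cell contained in $\Om$. Its weight is the counterclockwise circulation of $\beta/2\pi$ around the cell. We use the flat norm
\[
\|\mu\|=\sup\Big\{\int\f\,d\mu:\ \f\in C_c^{0,1}(\Om),\ \Lip\f\le1\Big\},
\]
which is equivalent to the norm in \cite{ACP}. Integration and summation by parts give
\begin{equation}\label{flat}
\|\mu_w-\mu_{w'}\|\le\|w\times\nabla w-w'\times\nabla w'\|_{L^1},\qquad
\|\mu_v-\mu_{v'}\|\le\e\sum_b|\beta_b-\beta'_b|.
\end{equation}
The second inequality holds for arbitrary real values on the bonds.

\subsection{A common notation}
In the rest of this section $\e=1$, and Ginzburg-Landau maps are continuous in the interior and satisfy $|w|\le1$. The letter $u$ denotes a configuration of any model. We write $E(u;G)=\int_Ge_u$, where $e_u$ is the energy density. To define $e_u$ on the lattice, cut each cell along a diagonal. On each triangle, $e_u$ is the sum of $f(\beta_b)$ over those legs which are bonds. Then $\int_{\R^2}e_u=E(u)$.

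The \emph{bad set} $Z$ is $\{|w|\le1/2\}$ in the continuum, and the union of the closed cells with nonzero vorticity on the lattice. A subset of $\Om_3\setminus Z$ is called \emph{clean}. On clean sets $u=\rho e^{i\Theta}$, with a multivalued phase $\Theta$. On the lattice $\rho=1$, and $\Theta$ is affine on each triangle, with increments $\beta_b$. We set $j=\nabla\Theta$ and, for $\xi\in\R^2$,
\[
q_\xi=|j-\xi|^2+|\nabla\rho|^2+(1-\rho)^2.
\]

\begin{lemma}
On clean sets $e_u\ge cq_0$ and, for every $\xi\in\R^2$,
\begin{equation}\label{cal}
e_u\ge\xi\cdot j-\tfrac12|\xi|^2+c\,q_\xi-C|\xi|^4.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{f1}, or by Young's inequality in the continuum,
\[
e_u\ge\max\big\{\tfrac18|j|^2,\ \tfrac12|j|^2-C|j|^4\big\}+c\big(|\nabla\rho|^2+(1-\rho)^2\big).
\]
Use the first term of the maximum if $|j|>100|\xi|$, and the second otherwise.
\end{proof}

Take $\xi$ to be a multiple of $\xi_0$. On almost every clean circle of radius $r$ and degree $d$ we obtain
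\begin{equation}\label{circle}
\int_{\partial B_r}e_u\ge\max\Big\{\frac{\pi|d|}r\Big(1-\frac C{r^2}\Big),\ \frac{\pi d^2}r-\frac{Cd^4}{r^3}\Big\}.
\end{equation}
On a clean annulus of degree one centered at the origin we obtain
\begin{equation}\label{annulus}
E(u;B_{r_2}\setminus B_{r_1})\ge\pi\log\frac{r_2}{r_1}+c\int_{B_{r_2}\setminus B_{r_1}}q_{\xi_0}-Cr_1^{-2}.
\end{equation}

\subsection{The core energy}
Let $\Theta$ be a phase, defined modulo $2\pi$, which is locally $H^1$ outside a finite set $\Sigma$. We associate with it a configuration $\cS\Theta$. In the continuum, $\cS\Theta=\min\{1,\dist(\cdot,\Sigma)\}e^{i\Theta}$. On the lattice, the phase of $\cS\Theta$ at a site is the mean of $\Theta$ over the unit square centered there; at sites within distance $1$ of $\Sigma$ we put $\cS\Theta=1$. For a bond $b$ joining two of the other sites, let $\tilde\beta_b$ be the difference of the two means, computed with a common branch. Jensen's inequality gives
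\begin{equation}\label{jensen}
f(\tilde\beta_b)\le\frac12\int k_b|\partial_b\Theta|^2,\qquad \tilde\beta_b^4\le\int k_b|\partial_b\Theta|^4.
\end{equation}
Here $\partial_b$ is the derivative in the direction of $b$, and $k_b$ is the convolution of the indicator of the unit square with the length measure on $b$. The sum of $k_b$ over all lattice edges of one direction is $1$.

Now work in the whole plane, with the origin at the center of a cell, and let $V=\cS\theta$. Then $e_V=\frac12|x|^{-2}+O(|x|^{-3})$. For configurations $U$ equal to $V$ outside a bounded set we can therefore define
\begin{equation}\label{gamma}
\Ren(U)=\lim_{r\to\infty}\big(E(U;B_r)-\pi\log r\big),\qquad\gamma=\inf_U\Ren(U).
\end{equation}
We call $\gamma$ the \emph{core energy} of the model. It is finite by Lemma \ref{lem:disc}.

\section{Stable configurations}\label{sec:stable}

\subsection{The selection argument}
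\begin{definition}{\rm
A configuration $u$ is \emph{$\ell$-stable} if
\[
E_\e(u)\le E_\e(u')+\tfrac1\ell\|\mu_{u'}-\mu_u\|\qquad\text{for all }u'.
\]
In the Ginzburg-Landau model we require $|u|\le1$ and $|u'|\le1$.}
\end{definition}

\begin{lemma}\label{lem:select}
For every configuration $u$ there is an $\ell$-stable $u^*$ with
\[
E_\e(u^*)+\tfrac1\ell\|\mu_{u^*}-\mu_u\|\le(1+C\e^2/\ell^2)E_\e(u).
\]
\end{lemma}
\begin{proof}
In the continuum, first replace $u$ by $u/\max\{1,|u|\}$. The energy drops by at least $c\e^{-2}\int_{\{|u|>1\}}(|u|-1)^2$. By \eqref{flat}, the vorticity moves by at most $2\int_{\{|u|>1\}}(|u|-1)|\nabla u|$. By Young's inequality, this step accounts for the factor in the statement.

Next minimize $E_\e(u')+\frac1\ell\|\mu_{u'}-\mu_u\|$. A minimizer exists, by compactness on the lattice and by weak lower semicontinuity in the continuum. It is stable by the triangle inequality.
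\end{proof}

Until the end of Section \ref{sec:equiv}, except in the statements of Theorems \ref{thm:main} and \ref{thm:exp}, we dilate by $L=1/\e$. The microscopic length is then $1$, the domain $\Om$ has size $L$, and $\ell$ becomes $R=\ell/\e\le L$. We assume that $R$ is larger than a constant. Constants do not depend on $L$, on $R$ or on the position of the lattice.

Let $u$ be $R$-stable, and write $E(G)=E(u;G)$. Suppose that $u'=u$ outside $B_{r-2}(x)$; in the continuum it is enough that $u'=u$ outside $B_r(x)$, for any $r>0$. Put $E'=E(u';B_r(x))$. Stability, \eqref{flat} and the Cauchy-Schwarz inequality give
\begin{equation}\label{local}
E(B_r)\le E'+\frac{Cr}R\big(E(B_r)+E'\big)^{1/2},\qquad\text{hence}\quad E(B_r)\le2E'+\frac{Cr^2}{R^2}.
\end{equation}
In particular, the choice $u'\equiv1$ gives
\begin{equation}\label{total}
E(u)\le CL^2/R^2.
\end{equation}

\subsection{Growth of the energy}
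\begin{lemma}\label{lem:growth}
For every $x\in\R^2$ and $r\ge2$ we have $E(B_r(x))\le C(\log^2r+r^2/R^2)$. If also $r\le2R^{0.99}$, then $E(B_r(x))\le C\log r$.
\end{lemma}
\begin{proof}
Let $r\ge24$, $\Delta=E(B_{2r}\setminus B_r)$ and $\lambda=\max\{3,\,r/(8+8\sqrt\Delta)\}$. Choose a layer $\mathcal L=B_{r_1+4\lambda}\setminus B_{r_1}$ inside $B_{2r}\setminus B_r$ with $E(\mathcal L)\le8\lambda\Delta/r$. For $k=1,2$, let $\chi_k$ be a cut-off function between $B_{r_1+k\lambda}$ and $B_{r_1+(k+1)\lambda}$, and set $z=(1-\chi_1)u+\chi_1$.

For $|y|<1/2$, let $\Pi_y$ be the retraction of the unit disc onto $S^1$ along the rays from $y$. It satisfies $|\nabla\Pi_y(z)|\le C/|z-y|$ and $|\Pi_y(z)-z|\le C(1-|z|)$. We use the competitors
\[
u'=\Pi_y(z),\qquad\text{respectively}\qquad u'=(1-\chi_2)u+\chi_2\min\{1,r|z-y|\}\Pi_y(z),
\]
on the lattice and in the continuum. Both equal $1$ in $B_{r_1+\lambda}$. On the lattice, a bond $(k,l)$ has energy at most $C\min\{1,|z(k)-z(l)|^2/|z(k)-y|^2\}$. In the continuum, $1-|u'|\le C(1-|u|)$ wherever $\chi_2<1$.

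The mean over $y$ of $(|z-y|+1/r)^{-2}$ is at most $C\log r$, and $\{y:|z-y|<1/r\}$ has measure at most $\pi r^{-2}$. So for some $y$ we have $E(u';B_{r_1+4\lambda})\le C\log r\,(E(\mathcal L)+r/\lambda)$. By \eqref{local},
\begin{equation}\label{rec}
E(B_r)\le C\log r\,\big(1+\sqrt\Delta+\Delta/r\big)+Cr^2/R^2.
\end{equation}

Let $\omega(r)=\log^2r+r^2/R^2$. If $E(B_{2r})\le\Lambda\omega(2r)$, then \eqref{rec} gives
\[
E(B_r)\le C\omega(r)\big(1+\sqrt\Lambda+\Lambda r^{-1}\log r\big)\le\Lambda\omega(r),
\]
provided $\Lambda$ and $r$ exceed a constant. The bound holds for $r\ge L$ by \eqref{total}. Downward induction proves the first claim.

For the second claim put $E_k=E(B_{2^k})$. Suppose that $E_n\ge\Lambda n$, with $n$ and $\Lambda$ large and $2^n\le4R^{0.99}$. For $n\le k\le1.005n$ we have $2^k\le R$ and $E_{k+1}\le Cn^2$. So \eqref{rec} gives $E_{k+1}-E_k\ge cE_k^2/n^2$, and hence $1/E_k-1/E_{k+1}\ge c/n^2$. Summing over $k$, we find $1/E_n\ge c/n$. Thus $\Lambda\le C$.
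\end{proof}

In the continuum, compare $u$ in $B_t(x)\subset\Om$, $t\le1$, with the extension of its boundary values which is affine on radii and equals their mean at $x$. By \eqref{local}, $\int_{B_t}|\nabla u|^2\le Ct\int_{\partial B_t}|\nabla u|^2+Ct^2$. Hence, for some $\alpha>0$,
\begin{equation}\label{morrey}
\int_{B_t(x)}|\nabla u|^2\le Ct^{2\alpha}\qquad(x\in\Om_1,\ t\le1).
\end{equation}
By Morrey's lemma, $u$ is uniformly H\"older continuous in $\Om_2$. So in all the models
\begin{equation}\label{quantum}
E(B_2(x))\ge c\qquad\text{for every }x\in Z\cap\Om_3.
\end{equation}

For a given center set $Y(r)=r\,E(B_{r+10}\setminus B_{r-10})$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_{r_1}^{r_2}Y(r)\frac{dr}r\le20\,E(B_{r_2+10}).
\end{equation}

\begin{lemma}\label{lem:fill}
{\rm(a)} Let $B_{r+20}(x)\subset\Om$, $Y(r)\le\Lambda$ and $C_\Lambda\le r\le R^{0.99}$. Then $B_{r+8}\setminus B_{r-8}$ is clean, its degree satisfies $d^2\le CY(r)$, and
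\[
E(B_r)\le\pi|d|\log r+C_\Lambda\big(Y(r)+r^2/R^2\big).
\]
{\rm(b)} If $x\in\partial\Om$, then $E(B_{R^{0.96}}(x))\le C$.
\end{lemma}
\begin{proof}
(a) The annulus is clean by \eqref{quantum}. Take $x=0$ and choose $r'\in(r-1,r)$ with $r\int_{\partial B_{r'}}e_u\le Y(r)$. On this circle $\Theta=d\theta+\psi(\theta)$, where $d^2+\int|\psi'|^2\le CY(r)$.

Fix a phase $\Theta_d$ on $B_1$ which equals $d\theta$ outside $B_{1/2}$ and is smooth except at $|d|$ points, near which it is a translate of $\pm\theta$ plus a constant. Take $\Theta_0=0$. With $\bar\psi$ the mean of $\psi$, put
\[
\Theta'(y)=\Theta_d(y/r')+\bar\psi+(2|y|/r'-1)^+(\psi-\bar\psi)\quad\text{in }B_{r'},
\]
and $\Theta'=\Theta$ outside. In $B_{r'}$, away from unit discs around the singular points, its Dirichlet energy is at most $\pi|d|\log r+C_\Lambda Y(r)$.

Let $u'=\cS\Theta'$ in $B_{r'}$ and $u'=u$ outside. In the continuum, interpolate the modulus along radii in $B_{r'}\setminus B_{r'-1}$. The junction costs at most $CY(r)/r$. On the lattice this follows from Poincar\'e's inequality on discs of bounded radius, since $\Theta'=\Theta$ outside $B_{r'}$ and $\Theta$ is piecewise affine. Using \eqref{jensen}, we get $E(u';B_{r+2})\le\pi|d|\log r+C_\Lambda Y(r)$. If $d=0$, apply the second inequality in \eqref{local}. If $d\ne0$, then $Y(r)\ge c$ and we apply the first.

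(b) In suitable coordinates centered at $x$, the set $\Om$ is locally the supergraph of an $M_0$-Lipschitz function, with $M_0\ge1$. Let $P_r=(-r,r)\times(-2M_0r,2M_0r)$, so that $\partial P_r\cap\Om$ is a single arc. By Lemma \ref{lem:growth} and Fubini's theorem there is $r\in[R^{0.97},R^{0.98}]$ such that the energy on this arc, and the energy in a neighborhood of it of fixed width, are at most $C/r$.

In the continuum, $|u|\ge1/2$ on the whole arc. On the lattice, the arc and a neighborhood of it are clean, except within a bounded distance of its endpoints. So the phase has a single valued lifting on the arc, with these two end pieces removed in the lattice case. Extend it to $\partial P_r$ with $\int|\partial_\tau\Theta|^2\le C/r$, and then to $P_r$, affinely on rays. The extension has Dirichlet energy at most $C$. Join it to $u$ as in (a); the boundedly many bonds near the endpoints cost at most $C$. The first inequality in \eqref{local} concludes the proof.
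\end{proof}

\subsection{The vortices of a stable configuration}
From now on $s=R^{0.88}$.

\begin{proposition}\label{prop:structure}
There is a constant $K$ with the following property. For every $R$-stable $u$ there is a measure $\nu=\sum_ad_a\delta_a$, with $N$ atoms at centers of cells and $d_a=\pm1$, such that:
\begin{itemize}
\item[(a)] the balls $B_{8s}(a)$ are disjoint and contained in $\Om$, the set $Z\cap\Om_K$ lies in $\bigcup_aB_K(a)$, and $u$ has degree $d_a$ around $B_K(a)$;
\item[(b)] $E(B_s(a))\ge\pi\log s-C$ and $\int_{B_s(a)\setminus B_K(a)}q_{d_a\xi_0(\cdot-a)}\le C$;
\item[(c)] $\|\mu_u-\nu\|\le C\big(N+E(\R^2\setminus\Om_{3K})+\int_{\Om_K\setminus\bigcup B_K(a)}(1-\rho)|j|\big)$.
\end{itemize}
Consequently,
\begin{equation}\label{crude}
N\le\frac{CE(u)}{\log R},\qquad\|\mu_u-\nu\|\le CE(u),\qquad\frac{E(u)}L\le\frac{CN}R.
\end{equation}
\end{proposition}
\begin{proof}
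\emph{Step 1.} We claim that for $x\in Z\cap\Om_3$ and $2\le r\le\min\{R^{0.98},\dist(x,\partial\Om)\}$,
\begin{equation}\label{34}
E(B_r(x))\ge\tfrac34\pi\log r-C.
\end{equation}
Let $C\le t\le r-20$ and suppose that $Y(t)<15\pi$. Then $B_{t+8}\setminus B_{t-8}$ is clean, and its degree is zero by \eqref{circle}. Lemma \ref{lem:fill} and \eqref{quantum} give $E(B_t)\le CY(t)$. In every case, then, $Y(t)\ge\min\{15\pi,cE(B_t)\}\ge c$. By \eqref{fubini}, $E(B_t)\ge c\log t-C$. Therefore $Y(t)\ge15\pi$ for $t\ge C$, and \eqref{fubini} gives \eqref{34}.

By \eqref{34} and Lemma \ref{lem:fill}(b), for a large constant $K_0$ every point of $Z\cap\Om_{K_0}$ is at distance more than $R^{0.95}$ from $\partial\Om$.

\emph{Step 2.} Let $x$ be such a point and let $K_0\le t\le R^{0.9}$. We enlarge $K_0$ as needed. By \eqref{34} and Lemma \ref{lem:growth}, a $\sqrt t$-separated subset of $Z\cap B_{2t^{1.05}}(x)$ has at most $n_0$ points, with $n_0$ a constant. Put $\eta=0.05/(2n_0+1)$ and $t_i=t^{1+i\eta}$. Then some annulus $B_{t_{i+1}}\setminus B_{t_i}$ with $0\le i\le2n_0$ is clean. Let $d$ be its degree and $r=2t_i$.

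By \eqref{fubini} there is $r'\in[t_{i+1/2},t_{i+1}]$ with $Y(r')\le C$. Lemma \ref{lem:fill} gives $|d|\le C$ and
\begin{equation}\label{up}
E(B_{r'})\le\pi|d|\log r'+C.
\end{equation}
In particular $d\ne0$, by \eqref{34}.

By \eqref{quantum}, $Z\cap B_r$ is covered by disjoint closed balls of radii at least $4$ and of total radius at most $C\log r$. We apply the ball growth of \cite{J,S}, see \cite[Chapter 4]{SS07}. The balls are dilated about their centers by the factor $e^\tau$ and are merged when they touch, in such a way that the total radius grows by the same factor. We stop when the total radius is $r/8$, so that all the balls remain in $B_r$. The swept annuli are disjoint and clean. At time $\tau$ the radii are at least $4e^\tau$ and the degrees add up to $d$. So \eqref{circle} gives $E(B_r)\ge\pi|d|\log r-C\log\log r$.

Also by \eqref{circle}, $E(B_{r'}\setminus B_r)\ge\pi d^2\log(r'/r)-C$. Comparing with \eqref{up}, we get
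\[
(d^2-|d|)\log(r'/r)\le C\log\log t.
\]
Since $\log(r'/r)\ge c\log t$, this forces $|d|=1$. Hence $E(B_{2t}(x))\le1.05\pi\log t+C$. If another point of $Z$ were at distance $t$ from $x$, then \eqref{34} would give $E(B_{2t}(x))\ge1.5\pi\log t-C$, which is impossible.

Thus $Z\cap\Om_{K_0}$ splits into clusters of diameter less than $K_0$, at mutual distances greater than $R^{0.9}$. The case $t=K_0$ shows that each has degree $\pm1$. Choosing the center of a cell near each cluster, and $K=K_0+5$, we obtain (a).

\emph{Step 3.} By \eqref{fubini} and Lemma \ref{lem:fill}, $E(B_{r'}(a))\le\pi\log r'+C$ for some $r'\in[2s,R^{0.89}]$. So (b) follows from \eqref{annulus}.

On the lattice, (c) follows from (a), because the vorticity of a cell is bounded by a constant times its energy. In the continuum, let $\f$ be a test function for the flat norm. Modify it to a $C$-Lipschitz function $\tilde\f$ which equals $\f(a)$ near $\overline{B_K(a)}$ and vanishes outside $\Om_{K+1}$, and which equals $\f$ in $\Om_{2K}\setminus\bigcup B_{2K}(a)$. Then $|\f-\tilde\f|\le C$, $|\mu_u|\le Ce_u$, and
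\[
2\pi\int\tilde\f\,d(\mu_u-\nu)=\int(1-\rho^2)\,j\cdot\nabla^\perp\tilde\f .
\]
This proves (c).

The first two bounds in \eqref{crude} follow from (b) and (c). For the third, stability gives $RE(u)\le\|\mu_u\|\le CLN+CE(u)$.
\end{proof}

\subsection{The energy of one vortex}
\begin{lemma}\label{lem:disc}
The core energy $\gamma$ is finite. There are radii $\sigma_n\to\infty$ and configurations $u_n$, clean and of degree one in $B_{\sigma_n}\setminus B_K$, such that $E(u_n;B_{2K})\le C$ and $E(u_n;B_{\sigma_n})\le\pi\log\sigma_n+\gamma+o(1)$.
\end{lemma}
\begin{proof}
Take $\Om=B_L$ and $R=L^{0.9}$, and let $u$ minimize $E(u)+\frac1R\|\mu_u-\delta_0\|$. Then $u$ is $R$-stable. For every $U$ as in \eqref{gamma}, the minimum is at most $\pi\log L+\Ren(U)+o(1)$ as $L\to\infty$.

By Proposition \ref{prop:structure}(b), each vortex has energy at least $0.79\pi\log L-C$, so $N\le1$. By \eqref{crude}, $\|\nu-\delta_0\|\le CR\log L=o(L)$. Hence $\nu=\delta_a$ with $|a|=o(L)$. With $\sigma=L-|a|-2K$, inequality \eqref{annulus} gives
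\[
\pi\log\sigma-C\le E(u;B_\sigma(a))\le\pi\log\sigma+\Ren(U)+o(1).
\]
So $\gamma\ge-C$, and it remains to translate $a$ to the origin.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\sigma\ge2K$. Let $u$ be clean and of degree one in $B_\sigma\setminus B_K$, with $E(u;B_{2K})+\int_{B_\sigma\setminus B_K}q_{\xi_0}\le C_0$. Set $X=E(u;B_\sigma)-\pi\log\sigma-\gamma$. Then, with $C$ depending on $C_0$,
\[
X\ge-C\sigma^{-2},\qquad\int_{B_\sigma\setminus B_K}(1-\rho)|j|\le C\big(1+\sqrt{X^+}\log\sigma\big).
\]
\end{lemma}
\begin{proof}
The claims are clear for bounded $\sigma$. Set
\[
q=q_{\xi_0},\qquad T(r)=\int_{B_\sigma\setminus B_r}q,\qquad m(r)=1+\sum_{k\ge0,\ 2^kK\le2r}T(2^kK)^{1/2}.
\]
Let $n=(1-\rho)|j|$ in the continuum and $n=|j|^3$ on the lattice. In both cases $n\le C(q+|\xi_0|\sqrt q+|\xi_0|^3)$. Summing over dyadic annuli, for $2r\le\sigma$ we get
\begin{equation}\label{nm}
\int_{B_{2r}\setminus B_K}\big(n+r^{-1}|j-\xi_0|\big)\le Cm(r).
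\end{equation}

\emph{Step 1.} Let $0<\eta<1/10$ and $C_\eta\le r\le\sigma/2$. We construct a configuration $U$, equal to $V$ outside $B_{2r}$, such that
\begin{equation}\label{step}
\Ren(U)-\gamma+cT(2r)\le X+C\eta T(r)+C_\eta m(r)^2r^{-2}.
\end{equation}
The idea is to remove the boundary oscillation of $u$ by dividing by its harmonic extension.

Let $I$ be the identity in the continuum and the piecewise affine interpolation on the lattice. Write the phases of $u$ and $V$ as $\theta+\psi$ and $\theta+\psi_V$. Then $\nabla\psi=j-\xi_0$ and $|\psi_V|+|\nabla\psi_V|\le C|x|^{-2}$.

Put $\tau=T(r)+r^{-2}$. Choose $r'\in[3r/2,2r]$ so that, with $r''=r'-4\eta r$ and $\mathcal C=B_{r'}\setminus B_{r''}$, we have $r\int_{\partial B_{r'}}q\le C\tau$ and $\int_{\mathcal C}q\le C\eta\tau$. Let $\phi$ be the harmonic extension of $\psi|_{\partial B_{r'}}$. The integral of $|\nabla\phi|^2$ over each concentric circle is at most $C\tau/r$. Together with Poincar\'e's inequality and interior estimates, this gives
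\begin{gather*}
\int_{\mathcal C}|\nabla\phi|^2+\frac{|\psi-\phi|^2}{(\eta r)^2}\le C\eta\tau,\\
|\nabla\phi|+r|\nabla^2\phi|\le p:=C_\eta\sqrt\tau/r\quad\text{in }B_{r'-\eta r/2}.
\end{gather*}
Let $\chi$ be a cut-off function between $B_{r'-3\eta r}$ and $B_{r'-\eta r}$, and let $\zeta=I(\chi(\psi-\psi_V-\phi))$. Define $U=ue^{-i\phi}$ where $\chi=1$. Elsewhere let $U$ have modulus $1+\chi(\rho-1)$ and phase $\theta+\psi_V+\zeta$.

We first estimate the energy outside $B_{r''}$. There
\[
e_U\le\tfrac12|\xi_0+\nabla(\psi_V+\zeta)|^2+Cq\,1_{\mathcal C},\qquad\int_{\mathcal C}|\nabla\zeta|^2\le C\eta\tau+Cr^{-2}.
\]
On annuli centered at $0$, the field $\xi_0$ is orthogonal to the gradients of single valued functions. Hence, for $t\ge2r$,
\begin{equation}\label{outer}
E(U;B_t\setminus B_{r''})\le\pi\log(t/r'')+C\eta\tau+Cr^{-2}.
\end{equation}

In $B_K$, multiplication by $e^{-i\phi}$ changes the energy by at most $Cp$. In $B_{r''}\setminus B_K$, by \eqref{f2} on the lattice and by expanding the square in the continuum,
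\[
e_U\le e_u-j\cdot\nabla I\phi+\tfrac12|\nabla I\phi|^2+Cpn.
\]
We integrate, using the same orthogonality, the bound $|\nabla I\phi-\nabla\phi|\le Cp/r$ and \eqref{nm}:
\[
E(U;B_{r''})-E(u;B_{r''})\le\int_{B_{r''}\setminus B_K}\Big(\frac12|\nabla\phi|^2-\nabla\psi\cdot\nabla\phi\Big)+Cp\,m(r)+Crp^2.
\]
Extending the integral to $B_{r'}\setminus B_K$ changes it by at most $C\eta\tau$. The extended integral is at most $-\int\nabla(\psi-\phi)\cdot\nabla\phi$, which by Green's formula is a boundary term on $\partial B_K$. Since $\partial_n\phi$ has mean zero there, the trace inequality bounds this term by $Cp$. By Young's inequality, and since $r\ge C_\eta$,
\[
E(U;B_{r''})\le E(u;B_{r''})+C\eta\tau+C_\eta m(r)^2r^{-2}.
\]
Add \eqref{outer}, and apply \eqref{annulus} to $u$ on $B_\sigma\setminus B_{r''}$. This proves \eqref{step}.

\emph{Step 2.} We have $\Ren(U)\ge\gamma$. So, for a fixed small $\eta$,
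\[
T(2r)\le\tfrac18T(r)+C\big(X^++m(r)^2r^{-2}\big).
\]
By induction, $T(r)\le C(X^++m(r)^2r^{-2})$ for $K\le r\le\sigma$. We insert the trivial bound $m(r)\le C\log r$ and sum over dyadic radii. This gives the first of the following estimates, and then the second:
\begin{equation}\label{decay}
m(r)\le C\big(1+\sqrt{X^+}\log r\big),\qquad T(r)\le C\big(X^++r^{-2}\big).
\end{equation}
Now \eqref{step} with $r=\sigma/2$ gives $0\le X+C(X^++\sigma^{-2})$, which is the first claim. The second follows from \eqref{nm} and \eqref{decay}.
\end{proof}

\begin{lemma}\label{lem:profile}
For every $\sigma\ge C$ there is a configuration $U_\sigma$, equal to $V$ outside $B_{\sigma/2}$, such that
\[
\Ren(U_\sigma)\le\gamma+C\sigma^{-2},\qquad\Big|\int\f\,d\mu_{U_\sigma}-\f(0)\Big|\le C\Lip\f\quad\text{for all }\f.
\]
On the lattice, $|\beta_b|<1$ outside a ball of fixed radius.
\end{lemma}
\begin{proof}
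By \eqref{annulus}, the configurations $u_n$ of Lemma \ref{lem:disc} satisfy the assumptions of Lemma \ref{lem:core}, uniformly in $n$. Let $r=\sigma/4$, and take $n$ so large that $X\le r^{-2}$. By \eqref{decay}, $m(r)\le C$ and $T(t)\le Ct^{-2}$ for $t\le2r$. Let $U_\sigma$ be the configuration of Step 1 above. Then \eqref{step} gives the energy bound.

Moreover, $p$ and $\int_{\mathcal C}|\nabla\zeta|^2$ are $O(r^{-2})$. On the lattice it follows that $|\beta_b|<1$ outside a fixed ball. In the continuum it follows, with \eqref{nm}, that the integral of $(1-\rho)|j|$ for $U_\sigma$ outside $B_K$ is bounded. In both cases the bound on the vorticity is obtained as in Proposition \ref{prop:structure}(c).
\end{proof}

\section{Sharp equivalence of the three energies}\label{sec:equiv}

The next two theorems are stated in the original variables. Let $\mA$ and $\mB$ be any two of the models, possibly equal, with core energies $\gamma_\mA$ and $\gamma_\mB$.

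\begin{theorem}\label{thm:main}
Let $\Lambda_0\ge1$. There is a constant $C$, depending only on $\Om$, $\Lambda_0$ and the models, with the following property. Let $\e/\Lambda_0\le\delta\le\Lambda_0\e$ and $C\e\le\ell\le1$, and set
\[
\Gamma=\pi\log(\e/\delta)+\gamma_\mB-\gamma_\mA.
\]
For every configuration $u$ of $\mA$ at scale $\e$, there are a configuration $v$ of $\mB$ at scale $\delta$ and an integer $0\le N\le CE^\mA_\e(u)/\log(\ell/\e)$ such that
\begin{equation}\label{main2}
E^\mB_\delta(v)+\frac1\ell\|\mu_v-\mu_u\|\le E^\mA_\e(u)+\Gamma N+C\Big(\frac\e\ell N+\frac{\e^2}{\ell^2}E^\mA_\e(u)\Big).
\end{equation}
In particular, \eqref{main} holds with $\kappa=e^{(\gamma_\mB-\gamma_\mA)/\pi}$.
\end{theorem}

The integer $N$ is the number of vortex cores of $v$. The proof also gives an expansion of the energy. For a phase $\Theta$ on $G$ with $N$ singular points $a$ of degrees $d_a=\pm1$, put
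\[
\bW(\Theta;G)=\lim_{r\to0}\Big(\frac12\int_{G\setminus\bigcup B_r(a)}|\nabla\Theta|^2+\pi N\log r\Big).
\]
The renormalized energy $\bW_G(\nu)$ of $\nu=\sum d_a\delta_a$ is the infimum over these phases. If $G$ is simply connected, the infimum is attained by the conjugate of the Green potential of $2\pi\nu$.

\begin{theorem}\label{thm:exp}
Let $u$ be $\ell$-stable, with $C\e\le\ell\le1$. There is a measure $\nu=\sum d_a\delta_a$ with $d_a=\pm1$, whose $N$ atoms are at distance at least $\e(\ell/\e)^{0.88}$ from each other and from $\partial\Om$, such that \eqref{main2} holds with this $N$ and
\[
\frac1\ell\|\mu_u-\nu\|\le C\cE,\qquad\text{where }\ \cE=\frac\e\ell N+\frac{\e^2}{\ell^2}E^\mA_\e(u).
\]
If $\Om$ is simply connected, then also
\[
\big|E^\mA_\e(u)-\bW_\Om(\nu)-N(\pi|\log\e|+\gamma_\mA)\big|\le C\cE.
\]
\end{theorem}

By Lemma \ref{lem:select}, it is enough to prove Theorem \ref{thm:exp}. We return to the dilated variables and take $\nu$ from Proposition \ref{prop:structure}. We write $E=E(u)$, so that $\cE=N/R+E/R^2$. If $N=0$, then $E=0$ by \eqref{crude} and we take $v\equiv1$. So let $N\ge1$.

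\subsection{The far field}
Since $\partial\Om$ is Lipschitz, it has a smooth transversal vector field. Moving along it, we obtain a diffeomorphism $\Psi$ of the plane with $|\Psi-\mathrm{id}|\le C$ and $|\nabla\Psi-\mathrm{Id}|\le C/L$, which maps the $3\Lambda_0$-neighborhood $\Om^+$ of $\Om$ into $\Om_{3K}$. Set $D=\Psi(\Om)$ and $\Phi=\Psi\circ\Psi$. Then $\Om_C\subset D\subset\Om_{3K}$ and $\Phi(\Om^+)\subset D$.

On a bounded planar Lipschitz domain, the Laplacian is an isomorphism from $W^{1,4}_0$ onto $W^{-1,4}$ \cite[Theorem 0.5]{JK}. The corresponding estimate is invariant under dilations and stable under $C^1$-small changes of variables. So, with a uniform constant, every $h\in W^{1,4}_0(D)$ satisfies
\begin{equation}\label{jk}
\|\nabla h\|_{4}\le C\sup\big\{\langle\Delta h,\f\rangle:\ \f\in C^\infty_c(D),\ \|\nabla\f\|_{4/3}\le1\big\}.
\end{equation}

Near $B_{2K}(a)$, the phase of $u$ is $d_a\theta(\cdot-a)$ plus a single valued function. Cutting off that function, we get a field $\hat\jmath$ on $\Om_K$ with $\curl\hat\jmath=2\pi\nu$ and $\int_{B_{2K}(a)}|\hat\jmath|\le C$, which equals $j$ outside the balls $B_{2K}(a)$.

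Let $h_0$ solve $-\Delta h_0=2\pi\nu$ in $D$ with zero boundary values. Consider the harmonic functions on $D$ which vanish on the outer boundary and are constant on each of the other boundary components. Let $h_1$ be the one for which $\hat\jmath+\nabla^\perp h_1$ is orthogonal to $\nabla^\perp\omega$ for all such functions $\omega$. If $\Om$ is simply connected, then $h_1=0$. Put
\[
h=h_0+h_1,\qquad\xi=-\nabla^\perp h,\qquad g_a=h+d_a\log|\cdot-a|.
\]
Then $\hat\jmath-\xi$ is the gradient of a function in $H^1(D)$. So $\xi=\nabla\Theta^*$ for a phase $\Theta^*$, and we set $\bW^*=\bW(\Theta^*;D)$. The function $g_a$ is harmonic in $B_{4s}(a)$. Let $H_a=\sup_{B_{2s}(a)}|\nabla g_a|$.

\begin{lemma}\label{lem:L4}
We have $\displaystyle\int_{D\setminus\bigcup B_s(a)}|\xi|^4+\sum_as^2H_a^4\le C\cE$.
\end{lemma}
\begin{proof}
By the maximum principle and the mean value property,
\[
s^2H_a^4\le C\int_{B_{4s}(a)\setminus B_s(a)}|\xi|^4+Cs^{-2}.
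\]
So it is enough to bound the integral in the statement.

The definition of $h_1$ gives $\|\nabla h_1\|_2^2\le CE$. Its boundary values are at most $C\|\nabla h_1\|_2$. Subtracting a smooth function with the same boundary values and using \eqref{jk}, we get $\|\nabla h_1\|_4^4\le CE^2/L^2$. By \eqref{total}, this is at most $CE/R^2$.

Let $\eta_t$ be a radial mollifier supported in $B_t$. Outside the balls $B_s(a)$, the function $h_0$ is the Green potential of $2\pi\nu*\eta_s$. By \eqref{jk}, it suffices to prove that
\[
\Big|\int\f*\eta_s\,d\nu\Big|\le C\cE^{1/4}\qquad\text{if }\f\in C_c^\infty(D),\ \|\nabla\f\|_{4/3}\le1.
\]
Let $S=R\log R$. Let $\chi$ be a cut-off function between $\Om_{3S}$ and $\Om_{2S}$ (possibly $\chi\equiv0$), and put $\f_S=(\chi\f)*\eta_S$. Poincar\'e's inequality on dyadic balls gives
\[
|\f*\eta_s(a)-\f_S(a)|\le Cs^{-1/2}\|\nabla\f\|_{L^{4/3}(B_{8S}(a))}.
\]
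When $\chi\not\equiv1$ on $B_S(a)$, we use here that $\f$ vanishes on a fixed proportion of $B_{8S}(a)$. Each point lies in at most $C(S/s)^2$ of the balls $B_{8S}(a)$. So the sum over $a$ of the left-hand sides has fourth power at most
\[
CNs^{-2}(S/s)^6=CNR^{-1.04}\log^6R\le CN/R.
\]

It remains to bound $2\pi\int\f_S\,d\nu=-\int(\hat\jmath*\eta_S)\cdot\nabla^\perp(\chi\f)$. By Hardy's inequality, $\|\nabla(\chi\f)\|_{4/3}\le C$. For $x\in\Om_{2S}$, Lemma \ref{lem:growth} gives
\[
|\hat\jmath*\eta_S|^2(x)\le CS^{-2}E(B_{2S}(x))\le CR^{-2}.
\]
Using both inequalities, we conclude that $\int_{\Om_{2S}}|\hat\jmath*\eta_S|^4\le CE/R^2$.
\end{proof}

The vector $F_a=\nabla g_a(a)$ measures the force on the vortex at $a$. Set
\[
\cF=\sum_a|F_a|,\qquad G_a=\sup_{B_{4\sqrt R}(a)}|\nabla g_a|,\qquad\sigma_a=\max\big\{\sigma_0,\,(G_a+1/R)^{-1/2}\big\},
\]
where $\sigma_0$ is a large constant. Thus $\sigma_a\le\sqrt R$. We have $G_a\le|F_a|+C\sqrt R\,H_a/s$. By Young's inequality,
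\[
\sqrt R\,H_a/s+H_a^2\le C\big(s^2H_a^4+R^{2/3}s^{-2}\big),\qquad\text{and}\quad R^{2/3}s^{-2}\le1/R.
\]
So Lemma \ref{lem:L4} gives
\begin{equation}\label{sigma}
\sum_a\frac{H_a}s\le C\cE,\qquad
\sum_a\big(\sigma_a^{-2}+\sigma_a^2G_a^2\big)\le C\sum_a\Big(G_a+G_a^2+\frac1R\Big)\le C(\cF+\cE).
\end{equation}

\subsection{The lower bound}
We prove that
\begin{equation}\label{LB}
E\ge\bW^*+N\gamma_\mA+\frac2R\|\mu_u-\nu\|-C(\cF+\cE).
\end{equation}
Let $D'=D\setminus\bigcup B_{\sigma_a}(a)$. Let $\chi_a$ be a cut-off function between $B_{\sigma_a}(a)$ and $B_{2\sigma_a}(a)$, and put
\[
\tilde h=h-\sum_a\chi_a\,(g_a-g_a(a)),\qquad\tilde\xi=-\nabla^\perp\tilde h.
\]
The function $\tilde h$ is constant on each component of $\partial D'$, and $j-\xi$ is a gradient in $D'$. Hence $\int_{D'}\tilde\xi\cdot j=\int_{D'}\tilde\xi\cdot\xi$, and \eqref{cal} yields
\[
E(D')\ge\int_{D'}\frac12|\xi|^2-\frac12|\xi-\tilde\xi|^2+c(1-\rho)^2-C|\tilde\xi|^4.
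\]
The two negative terms are bounded by $C(\cF+\cE)$, by Lemma \ref{lem:L4} and \eqref{sigma}. Orthogonality on annuli gives
\[
\frac12\int_{D'}|\xi|^2=\bW^*-\sum_a\Big(\pi\log\sigma_a+\frac12\int_{B_{\sigma_a}(a)}|\nabla g_a|^2\Big).
\]

By Proposition \ref{prop:structure}(b), Lemma \ref{lem:core} applies in $B_{\sigma_a}(a)$, after a conjugation if $d_a=-1$. Let $X_a$ be the corresponding excess. Since $X_a\ge X_a^+-C\sigma_a^{-2}$, we get
\[
E\ge\bW^*+N\gamma_\mA-C(\cF+\cE)+\Big[E(\R^2\setminus D)+\sum_aX_a^++c\int_{D'}(1-\rho)^2\Big].
\]
On the other hand, Proposition \ref{prop:structure}(c) and Lemma \ref{lem:core} give
\[
\frac2R\|\mu_u-\nu\|\le\frac CR\Big(N+E(\R^2\setminus D)+\log R\sum_a\sqrt{X_a^+}+\int_{D'}(1-\rho)|j|\Big).
\]
By Young's inequality, the right-hand side is at most the square bracket plus $C\cE$. This proves \eqref{LB}.

\subsection{The upper bound}
The model $\mB$ now has microscopic length $\lambda=\delta/\e$. Let $M\ge1$. For each $a$ let $a'$ be the center of a cell of that length, with $|a'-a|\le M$. We show that for $R\ge C_M$ there is a configuration $v$ of $\mB$ with
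\begin{multline}\label{UB}
E^\mB_\lambda(v)+\frac1R\|\mu_v-\nu\|\le\bW^*+N(\gamma_\mB-\pi\log\lambda)\\
+2\pi\sum_ad_aF_a\cdot(a'-a)+C\cF+C_M\cE,
\end{multline}
where $C$ does not depend on $M$. We modify $\Theta^*$ in three steps and then discretize it.

\emph{Step 1: moving the vortices.} Let $b=\Phi(a')$, so that $|b-a'|\le C$. Use the complex coordinate $z$ centered at $a$. In $B_s(a)$ we have $\Theta^*=d_a\arg z+\psi_a$, with $\nabla\psi_a=-\nabla^\perp g_a$. Replace $\arg z$ by $\arg\big((z-b)(s^2-\bar bz)\big)$, which has the same values on $\partial B_s$. By Green's formula, and the formula for the renormalized energy of one vortex in a disc \cite{BBH}, the value of $\bW$ changes by
\[
2\pi d_a\big(g_a(b)-g_a(a)\big)-\pi\log\Big(1-\frac{|b-a|^2}{s^2}\Big).
\]
This is at most $2\pi d_aF_a\cdot(a'-a)+C|F_a|+C_M(H_a/s+s^{-2})$.

\emph{Step 2: making the cores radial.} In $B_{2\sigma_a}(b)$, the new phase is $d_a\theta(\cdot-b)$ plus a function with gradient at most $G_a+C_Ms^{-2}$. Cut off that function so that it is constant in $B_{\sigma_a}(b)$. By orthogonality this costs at most $C\sigma_a^2(G_a+C_Ms^{-2})^2$.

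\emph{Step 3: enlarging the domain.} Modify $\Phi$ in each $B_{2\sigma_a}(a')$ so that it becomes the translation by $b-a'$ in $B_{\sigma_a}(a')$. The new map $\tilde\Phi$ still satisfies $|\nabla\tilde\Phi-\mathrm{Id}|\le C/L$. Let $\Theta$ be the composition of the phase of Step 2 with $\tilde\Phi$. It is defined on $\Om^+$, and in $B_{\sigma_a}(a')$ it equals $d_a\theta(\cdot-a')$ plus a constant.

The composition multiplies the Dirichlet energy outside the cores by at most $1+C/L$. By \eqref{LB}, that energy is at most $CE+C_M(\cF+\cE)$, and $E/L\le C\cE$ by \eqref{crude}. Put $G=\Om^+\setminus\bigcup B_{\sigma_a}(a')$. Using \eqref{sigma} and Lemma \ref{lem:L4}, we obtain
\begin{equation}\label{phase}
\frac12\int_G|\nabla\Theta|^2+\pi\sum_a\log\sigma_a\le\bW^*+2\pi\sum_ad_aF_a\cdot(a'-a)+C\cF+C_M\cE
\end{equation}
and $\int_G|\nabla\Theta|^4\le C_M(\cF+\cE)$.

\emph{Step 4: inserting the cores of $\mB$.} Let $v$ be $\cS\Theta$ at scale $\lambda$. Near each $a'$, replace it by the configuration $U_{\sigma_a/\lambda}$ of Lemma \ref{lem:profile}, rescaled, rotated, and conjugated if $d_a=-1$. We claim that
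\begin{gather*}
E^\mB_\lambda(v)\le\frac12\int_G|\nabla\Theta|^2+\sum_a\Big(\pi\log\frac{\sigma_a}\lambda+\gamma_\mB+C\sigma_a^{-2}\Big),\\
\Big\|\mu_v-\sum_ad_a\delta_{a'}\Big\|\le C\Big(N+\int_G|\nabla\Theta|^4\Big).
\end{gather*}
In the continuum this is immediate from Lemma \ref{lem:profile}.

On the lattice, apply \eqref{jensen} to every bond which is not contained in a ball $B_{3\sigma_a/4}(a')$. For the phase $\theta$, the two sides of the first inequality in \eqref{jensen} differ by $O(|x|^{-4})$. The sum of these differences over $|x|\ge\sigma/2$ is $O(\sigma^{-2})$. So the terms inside $B_{\sigma_a}(a')$ add up to $\pi\log(\sigma_a/\lambda)+\Ren(U_{\sigma_a/\lambda})+O(\sigma_a^{-2})$, which gives the first claim.

For the second claim, outside the inserted cores we have $\beta_b=\tilde\beta_b$ unless $|\tilde\beta_b|\ge\pi$. In that case $|\beta_b-\tilde\beta_b|\le\tilde\beta_b^4$. So the claim follows from \eqref{flat}, \eqref{jensen} and Lemma \ref{lem:profile}, whichever sign is chosen when $|\beta_b|=\pi$.

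The two claims and \eqref{phase} prove \eqref{UB}.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:exp}}
We first use stability to bound the forces. Take $\mB=\mA$ and $\lambda=1$. Let $a'$ be a cell center nearest to $a-(M-1)d_aF_a/|F_a|$, and let $a'=a$ if $F_a=0$. Then $d_aF_a\cdot(a'-a)\le-(M-2)|F_a|$. By \eqref{LB}, stability and \eqref{UB},
\begin{align*}
\bW^*+N\gamma_\mA+\tfrac1R\|\mu_u-\nu\|-C(\cF+\cE)&\le E-\tfrac1R\|\mu_u-\nu\|\\
&\le E(v)+\tfrac1R\|\mu_v-\nu\|\\
&\le\bW^*+N\gamma_\mA-\big(2\pi(M-2)-C\big)\cF+C_M\cE.
\end{align*}
Fixing $M$ large, we obtain
\begin{equation}\label{final}
\cF+\tfrac1R\|\mu_u-\nu\|+|E-\bW^*-N\gamma_\mA|\le C\cE.
\end{equation}
For general $\mB$ and $\lambda$, let $a'$ be a cell center nearest to $a$. Then \eqref{UB} and \eqref{final} give \eqref{main2}.

Finally, let $\Om$ be simply connected. Then $\bW^*=\bW_D(\nu)\le\bW_\Om(\nu)$, by restriction of phases. Steps 1--3 with $a'=a$ give $\bW_\Om(\nu)\le\bW^*+C\cE$. Returning to the original variables produces the term $\pi N|\log\e|$. \qed

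\section{Consequences and optimality}\label{sec:cons}

\subsection{The range of the equivalence}
Given an energy scale $\lambda_\e>0$ and a vorticity scale $n_\e>0$, set
\[
\mathcal G^\mA_\e(\mu)=\lambda_\e^{-1}\inf\{E^\mA_\e(u):\ \mu_u=n_\e\mu\}.
\]
Following \cite{ACP}, we write $\mathcal G^\mB\preceq\mathcal G^\mA$ if there is a continuous increasing change of scale $\e\mapsto\delta_\e$, with $\delta_0=0$, for which the following holds. Whenever $\e_k\to0$ and $\mathcal G^\mA_{\e_k}(\mu_k)\le C$, there are $\mu_k'$ with
\[
\limsup_k\big(\mathcal G^\mB_{\delta_{\e_k}}(\mu'_k)-\mathcal G^\mA_{\e_k}(\mu_k)\big)\le0,
\]
such that either $\|\mu_k-\mu_k'\|\to0$ or both sequences are unbounded. Two families are variationally equivalent if the relation holds in both directions. The main theorem of \cite{ACP} is the case $\lambda_\e=|\log\e|^h$, $n_\e=|\log\e|^{h-1}$ of the next result, for star-shaped $\Om$.

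\begin{corollary}
If $\e\lambda_\e/n_\e\to0$, the three families are variationally equivalent. In the natural scaling $\lambda_\e=n_\e|\log\e|+n_\e^2$, this is the case when $\e n_\e\to0$. In the same scaling, if $\liminf\e n_\e>0$, the Ginzburg-Landau family is not equivalent to either lattice family.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\delta=\e$ and $\ell=\min\{1,(\e n_\e/\lambda_\e)^{1/2}\}$, so that $\ell/\e\to\infty$. The energy grows at most by the factor $1+C/\log(\ell/\e)$. The normalized vorticity moves by at most $C\ell\lambda_\e/n_\e$, which tends to $0$.

Now let $\liminf\e n_\e>0$. By \eqref{flat}, every lattice configuration at scale $\delta$ satisfies $\|\mu_v/n_\delta\|\le C/(\delta n_\delta)\le C'$. Fix a nonzero $\rho\in C_c^\infty(\Om;[0,1])$ and let $w_\e=\rho\,e^{iMn_\e x_1}$. Then $GL_\e(w_\e)\le C_M\lambda_\e$ and $\mu_{w_\e}/n_\e=-M\partial_2(\rho^2)/2\pi$. For large $M$, this fixed measure has norm greater than $C'$. So it cannot be approximated by lattice vorticities.
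\end{proof}

\subsection{Ground states under external forces}
\begin{corollary}
Let $1\le\Lambda\le1/(C\e)$, and let $\mathcal H$ be a function of the vorticity which is $\Lambda$-Lipschitz for the flat norm. Then
\[
\Big|\inf_u\big(E^\mA_\e(u)+\mathcal H(\mu_u)\big)-\inf_v\big(E^\mB_{\kappa\e}(v)+\mathcal H(\mu_v)\big)\Big|\le\frac{C\e\Lambda^3}{|\log(\e\Lambda)|}.
\]
\end{corollary}
\begin{proof}
By comparison with a constant configuration, we may restrict both infima to configurations with $E\le\Lambda\|\mu\|$. By \eqref{flat}, $\|\mu\|\le C(\sqrt E+\e E)$, and so $E\le C\Lambda^2$. Now apply \eqref{main} in both directions, with $\ell=1/\Lambda$.
\end{proof}

A typical example is $\mathcal H(\mu)=-n\int\f\,d\mu$, with $\f$ Lipschitz and zero on $\partial\Om$. It models a rotation or an applied stress of intensity $n\ge1$. The ground state energies of the three models then agree up to $o(n)$ for $n\le\e^{-1/2}$, and up to $o(1)$ for $n\le\e^{-1/3}$.

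\subsection{Optimality of the scale and of the rate}
Consider $\mA$ at scale $\e$ and $\mB$ at scale $\kappa'\e$, with $\kappa'>0$ fixed. Call $\omega\ge0$ \emph{admissible} if, for every configuration $u$ of either model, there is a configuration $v$ of the other with
\[
E(v)+\tfrac1\ell\|\mu_v-\mu_u\|\le(1+\omega)E(u).
\]

\begin{proposition}
Let $C\e\le\ell$ and $\ell\log(\ell/\e)\le1/C$, and let $\omega$ be admissible. Here the constants may depend on $\kappa'$.
\begin{itemize}
\item[(a)] If $\kappa'\ne\kappa$, then $\omega\ge c/\log(\ell/\e)$.
\item[(b)] If $\mA$ is a lattice model and $\mB$ is the Ginzburg-Landau model, then $\omega\ge c\e/(\ell\log(\ell/\e))$.
\end{itemize}
\end{proposition}
\begin{proof}
We use the dilated variables and assume that $\omega\le1$. Choose cell centers $x_1,x_2$ with $|x_1-x_2|=40R\log R+O(1)$, at distance more than $|x_1-x_2|$ from $\partial\Om$. Let $\mu=\delta_{x_1}-\delta_{x_2}$, and let $u$ minimize $E^\mA(u)+\frac1{2R}\|\mu_u-\mu\|$.

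Testing with $\cS(\theta(\cdot-x_1)-\theta(\cdot-x_2))$ shows that the minimum is at most $5\pi\log R$. Since $\|\mu\|=|x_1-x_2|$, it follows that $\mu_u\ne0$. The configuration $u$ is $2R$-stable, hence also $R$-stable. By \eqref{crude}, its number of vortices satisfies $1\le N\le C$.

(a) Exchanging the models if necessary, we may assume that $\Gamma<0$. Theorem \ref{thm:exp} gives $v$ with $E^\mB(v)+\frac1R\|\mu_v-\mu_u\|\le E^\mA(u)-|\Gamma|/2$. Going back to $\mA$ by admissibility and Lemma \ref{lem:select}, we find $u'$ with
\[
E^\mA(u')+\tfrac1R\|\mu_{u'}-\mu_u\|\le E^\mA(u)-|\Gamma|/2+C(\omega+R^{-2})\log R.
\]
The stability of $u$ gives the claim.

(b) By admissibility and Lemma \ref{lem:select}, there is an $R$-stable map $w$, and then a lattice configuration $u'$, such that
\[
E^\mA(u')+\tfrac1R\big(\|\mu_{u'}-\mu_w\|+\|\mu_w-\mu_u\|\big)\le E^\mA(u)+C(\omega+R^{-2})\log R.
\]
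Since $u$ is $2R$-stable, $\frac1{2R}\|\mu_w-\mu_u\|\le C(\omega+R^{-2})\log R$.

The measure $\mu_u$ has an atom of nonzero integer weight at a point $x$ far from $\partial\Om$. On the other hand, $|\mu_w|(B_t(x))\le Ct^{2\alpha}$ by \eqref{morrey}. Testing with $(t-|\cdot-x|)^+$ for a small constant $t$, we get $\|\mu_w-\mu_u\|\ge c$. Hence $\omega\ge c/(R\log R)$.
\end{proof}

\section{Conclusions and open questions}\label{sec:end}

Up to the error in \eqref{main}, the three planar models differ only by the constant $\gamma$, and a change of the microscopic length removes this difference.

Some questions are not settled here. The optimality of the rate is proved between the continuum model and a lattice model, but not between the two lattice models. We do not prove that the term $\e^2E/\ell^2$ in \eqref{main2} is optimal on its own. Our arguments are also two-dimensional, and do not address the three-dimensional model proposed in \cite{ACP}. There one expects the core energy of a lattice vortex line to depend on its direction, in which case no single change of scale could remove it.

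\end{document}
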